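# A Short Proof of the Square-Root Regret Bound for Online Fair Division with Bandit Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Items of $m$ types arrive over $T$ rounds and are divided among $n$ players whose mean values are normalized but unknown. Schiffer and Zhang proved that, with high probability, one can keep every round proportional in expectation and have regret $\tilde O(n^5m^3\sqrt T)$. We give a short proof of this result. It rests on a closed-form rule that takes an allocation that is proportional for optimistic estimates and makes it proportional for the true values. Applying the rule to the solution of one linear program per round gives regret $\tilde O(n^2m^2\sqrt T)$, with no warm-up phase and no positive lower bound on the values. The same rule gives a short analysis of the original algorithm, with regret $\tilde O(n^{3.5}m^{2.5}\sqrt T)$.

## 1 Introduction

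A basic task in fair division is to share goods among players who value them differently. In the online version, each good must be handed out as it arrives. A food bank that passes perishable donations to local pantries is in this position, and it may learn how useful a donation was only from the pantry that received it.

Procaccia, Schiffer, and Zhang (2024) model this as a bandit problem with constraints. The algorithm tries to maximize social welfare, and in every round each of the $n$ players must receive, in expectation, at least a $1/n$ share of her value. These constraints depend on the unknown values, and the one allocation known in advance to satisfy them, the uniform one, has no slack in any of them. Schiffer and Zhang (2025) showed that $\tilde O(\sqrt T)$ regret is nevertheless possible when values are normalized.

This paper gives a simple reason for their result. Under normalization, a fraction $c$ of every item type is worth exactly $c$ to every player. The algorithm can therefore use such shares as money, to compensate players for its own estimation errors.

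### 1.1 Our Contributions

We prove one lemma about proportionality (Lemma 4.1) by a direct calculation. With a standard concentration bound, it yields the guarantee of Schiffer and Zhang in a few lines (Theorem 3.1). The resulting algorithm solves one linear program per round, where the earlier one needs time exponential in $n$ and $m$. It has regret $\tilde O(n^2m^2\sqrt T)$, and it does not need the assumption that the means lie in a known interval $[a,b]$ with $a>0$.

The main theorem of Schiffer and Zhang is stated for their own two-round algorithm. We derive that statement from the same lemma, with smaller exponents of $n$ and $m$ (Theorem 5.2). The only outside results we use are the sub-Gaussian tail bound and the Azuma–Hoeffding inequality.

### 1.2 Related Work

The closest work is Schiffer and Zhang (2025), whose proof is the only earlier one known to us. It combines a warm-up phase, a grid over the confidence region, a continuity lemma for the optimal welfare, a lemma that creates slack in the constraints, and $nm$ extra programs that force exploration. The proof of Theorem 3.1 uses none of these.

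The two cases of our rule come from Lemma 2 of Procaccia, Schiffer, and Zhang (2024), who obtained $\tilde O(T^{2/3})$ regret without normalization. They use the uniform allocation when the total surplus is small, and otherwise charge each player in proportion to her surplus. Their players pay with parts of their own bundles, whose worth to others is controlled through $a$ and $b$. Our transfers have an exactly known worth, so we can apply them directly to an optimistic allocation. The same paper shows that $a>0$ is necessary, but in a model without normalization.

Choosing an optimistic action and scaling it back until it is safe is the approach of Hutchinson, Turan, and Alizadeh (2024) to safe linear bandits. Their bound, like that of Pacchiano et al. (2021), needs a known action with strictly positive slack, which we do not have. Divisions that all players value alike are classical in cake cutting (Dubins and Spanier, 1961), and Aziz et al. (2025) use cake to simulate money in an offline problem. Our concentration argument is the usual one for upper confidence bound (UCB) algorithms (Auer et al., 2002). Yamada et al. (2024) also learn a division from bandit feedback, but maximize Nash welfare instead of imposing constraints.

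## 2 Model

There are $n$ players, $m$ item types, and rounds $t=0,\dots,T-1$. An *allocation* is a nonnegative $n\times m$ matrix whose columns each sum to $1$. The uniform at random allocation, UAR, has all entries equal to $1/n$.

In round $t$, the algorithm chooses an allocation $X^t$ as a function of the history $H_t$. A type $k_t$ is drawn uniformly, and the item goes to a player $i_t$, who is player $i$ with probability $X^t_{ik_t}$. The algorithm observes only that player's value.

Values are drawn independently. The value $v$ of player $i$ for an item of type $k$ has a fixed distribution with unknown mean $\mu^*_{ik}\ge0$. It is $\sigma$-sub-Gaussian, meaning that $\mathbb E\,e^{\lambda(v-\mu^*_{ik})}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$. We call a matrix *normalized* if each of its rows sums to $1$, and we assume that $\mu^*$ is normalized.

### 2.1 Regret and Problem Formulation

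For any real matrix $\mu$, an allocation $X$ is *proportional for $\mu$* if $X_i\cdot\mu_i\ge1/n$ for every $i$. Let $Y^\mu$ be a solution of the linear program

$$
\max\ \langle X,\mu\rangle\quad\text{over allocations $X$ that are proportional for $\mu$.}\tag{1}
$$

If $\mu$ is normalized, UAR is feasible. Write $\mathrm{OPT}=\langle Y^{\mu^*},\mu^*\rangle$. Each player's value is at most $1$ and each type contributes at most $1$, so $\mathrm{OPT}\le\min(n,m)$. The *regret* of an algorithm is

$$
\sum_{t=0}^{T-1}\bigl(\mathrm{OPT}-\langle X^t,\mu^*\rangle\bigr).
$$

**Problem 1** (Schiffer and Zhang, 2025). Find an algorithm for which, with probability at least $1-1/T$, every $X^t$ is proportional for $\mu^*$ and the regret is $\tilde O(\sqrt T)$.

### 2.2 Notation

We write $X_i$ for row $i$ of $X$ and $\langle X,\mu\rangle=\sum_{i,k}X_{ik}\mu_{ik}$. Inequalities and absolute values of matrices are entrywise. Ties in all optimizations are broken by a fixed rule. The notation $\tilde O$ hides logarithmic factors and the dependence on $\sigma$, $a$, and $b$.

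Let $N^t_{ik}$ be the number of type-$k$ items given to player $i$ before round $t$. Let $\hat\mu^t_{ik}$ be the average of her values for them, or $0$ if there are none. Set

$$
r^t_{ik}=\frac1{\sqrt{\max(N^t_{ik},1)}},\qquad
\beta_0=\max\Bigl\{1,\ \sigma\sqrt{2\log(4nmT^2)}\Bigr\},\qquad
W=m\Bigl(2\sqrt{nmT}+\sqrt{2T\log(2T)}\Bigr).
$$

## 3 Main Results

### 3.1 Algorithm Overview

**Theorem 3.1.** *Run Algorithm 1 with $\beta\ge\beta_0$. With probability at least $1-1/T$, every $X^t$ is proportional for $\mu^*$ and the regret is at most*

$$
2n\beta W\cdot\mathrm{OPT}.
$$

*For $\beta=\tilde O(1)$, this is $\tilde O\bigl(\min(n,m)(nm)^{3/2}\sqrt T\bigr)\le\tilde O(n^2m^2\sqrt T)$.*

If $\sigma$ is known, take $\beta=\beta_0$. Otherwise take $\beta=\log(6nmT)$, as Schiffer and Zhang do. Since $\log(4nmT^2)\le2\log(6nmT)$, this choice satisfies $\beta\ge2\beta_0$ whenever

$$
\log(6nmT)\ge\max\{2,\,16\sigma^2\}.\tag{2}
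$$

Their proof likewise takes $T$ large in terms of the sub-Gaussian constant (their Appendix B.1).

> **Algorithm 1: Optimize and Repair.** For $t=0,\dots,T-1$:
>
> 1. Set $\epsilon^t=\beta r^t$ and $U^t=\hat\mu^t+\epsilon^t$.
> 2. Solve LP (1) with $\mu=U^t$ to get $Y^t$. If it is infeasible, use $X^t=\mathrm{UAR}$.
> 3. Otherwise use $X^t=\mathrm{Repair}(Y^t,U^t,\epsilon^t)$.
>
> **Repair$(Y,U,\epsilon)$.** Set
> $$s_i=Y_i\cdot U_i-\tfrac1n,\qquad w_i=2\,Y_i\cdot\epsilon_i,\qquad s=\sum_i s_i,\qquad w=\sum_i w_i.$$
> If $s\le w$, return UAR. Otherwise return the matrix $X$ given by
> $$X_{ik}=\frac{Y_{ik}+c_i}{1+nw},\qquad c_i=w_i+w-\frac{s_i}{s}\,w.\tag{3}$$

### 3.2 Algorithm Intuition

Under the optimistic estimate $U$, player $i$ has surplus $s_i$, but her true value may be lower by as much as $w_i$. Formula (3) adds a share $c_i$ of every type to her bundle and then rescales. The three terms of $c_i$ have separate purposes:

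- The term $w_i$ covers her possible loss.
- The term $w$ offsets the effect of rescaling on her guaranteed $1/n$.
- The last term is her part of the total compensation $w$. It is proportional to her surplus, so she can afford it when $s>w$.

If instead $s\le w$, then even the optimistic welfare of $Y$ is within $w$ of the welfare of UAR.

In both cases the output dominates a multiple of $Y$. It therefore samples the entries whose uncertainty causes the loss, and no separate exploration step is needed.

## 4 Properties of Proportionality Constraints

The next lemma says that Repair restores fairness, that it loses at most a $\kappa/(1+\kappa)$ fraction of the optimistic welfare, and that this fraction is bounded by the uncertainty of the allocation it returns.

**Lemma 4.1.** *Let $U$ and $\epsilon\ge0$ be real $n\times m$ matrices, let $Y$ be an allocation that is proportional for $U$, and let $w=2\langle Y,\epsilon\rangle$. Then $X=\mathrm{Repair}(Y,U,\epsilon)$ is an allocation. Moreover, there is $\kappa\in\{w,nw\}$ such that, for every normalized $\mu\ge U-2\epsilon$:*

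1. *$X$ is proportional for $\mu$;*
2. *$(1+\kappa)\langle X,\mu\rangle\ge\langle Y,U\rangle$;*
3. *$\kappa/(1+\kappa)\le2n\langle X,\epsilon\rangle$.*

*Proof.* We have $s_i\ge0$ for all $i$, and $\langle Y,U\rangle=1+s$.

**Case 1: $s\le w$.** Take $\kappa=w$. Here $X=\mathrm{UAR}$, so $X_i\cdot\mu_i=1/n$ and $\langle X,\mu\rangle=1$. This gives parts 1 and 2. Part 3 holds because $Y\le nX$, and so $w\le2n\langle X,\epsilon\rangle$.

**Case 2: $s>w$.** Take $\kappa=nw$. The $c_i$ are nonnegative and sum to $nw$, so $X$ is an allocation. Since $\mu$ is normalized and $Y_i\cdot\mu_i\ge\frac1n+s_i-w_i$,

$$
(1+nw)\,X_i\cdot\mu_i\;=\;Y_i\cdot\mu_i+c_i\;\ge\;\frac{1+nw}{n}+s_i\Bigl(1-\frac ws\Bigr).
$$

The last term is nonnegative, which gives part 1. Summing over $i$ gives $(1+nw)\langle X,\mu\rangle\ge1+nw+s-w\ge1+s$, which is part 2. Finally, $X\ge Y/(1+nw)$, so $2n\langle X,\epsilon\rangle\ge nw/(1+nw)$, which is part 3. ∎

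## 5 Proof of Theorem 3.1

We first record the standard concentration facts.

**Lemma 5.1.** *For any algorithm, with probability at least $1-1/T$,*

$$
|\hat\mu^t-\mu^*|\le\beta_0r^t\ \text{ for all }t<T,\qquad\text{and}\qquad\sum_{t<T}\langle X^t,r^t\rangle\le W.
$$

*Proof.* Draw $T$ values for each pair $(i,k)$ in advance, and reveal them in order as that pair is used. By the sub-Gaussian tail bound, the average of the first $j$ values differs from $\mu^*_{ik}$ by more than $\beta_0/\sqrt j$ with probability at most $2e^{-\beta_0^2/(2\sigma^2)}\le1/(2nmT^2)$. A pair with no samples has error at most $1\le\beta_0$. By a union bound over $i,k,j$, the first claim fails with probability at most $1/(2T)$.

For the second claim, let $\xi_t=r^t_{i_tk_t}\in[0,1]$, so that $\mathbb E[\xi_t\mid H_t]=\langle X^t,r^t\rangle/m$. Grouping rounds by the pair used and applying Cauchy–Schwarz,

$$
\sum_{t<T}\xi_t=\sum_{i,k}\ \sum_{j=0}^{N^T_{ik}-1}\frac1{\sqrt{\max(j,1)}}\le2\sum_{i,k}\sqrt{N^T_{ik}}\le2\sqrt{nmT}.
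$$

The Azuma–Hoeffding inequality states that a sum of $T$ martingale differences, each at most $1$ in absolute value, exceeds $x>0$ with probability at most $e^{-x^2/(2T)}$. Apply it to $\mathbb E[\xi_t\mid H_t]-\xi_t$ with $x=\sqrt{2T\log(2T)}$. The second claim then fails with probability at most $1/(2T)$. ∎

*Proof of Theorem 3.1.* Assume the event of Lemma 5.1, and fix $t$. Then $U^t-2\epsilon^t\le\mu^*\le U^t$. The upper bound shows that $Y^{\mu^*}$ is proportional for $U^t$. Hence $Y^t$ exists and $\langle Y^t,U^t\rangle\ge\mathrm{OPT}$.

The lower bound lets us apply Lemma 4.1 with $\mu=\mu^*$. By part 1, $X^t$ is proportional for $\mu^*$. By parts 2 and 3,

$$
\mathrm{OPT}-\langle X^t,\mu^*\rangle\;\le\;\frac{\kappa}{1+\kappa}\,\mathrm{OPT}\;\le\;2n\beta\,\langle X^t,r^t\rangle\,\mathrm{OPT}.
$$

Summing over $t$ bounds the regret by $2n\beta W\cdot\mathrm{OPT}$. ∎

### 5.1 The Two-Round Algorithm

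Theorem 3.1 already solves Problem 1. We now show that Lemma 4.1 also proves the guarantee for the particular algorithm of Schiffer and Zhang. In this subsection, $0<a\le\mu^*_{ik}\le b$ for known $a$ and $b$. Normalization gives $ma\le1$, so $\mathrm{OPT}\le mb\le b/a$.

Their algorithm uses UAR for the first $T_0=\lceil\sqrt T\log^2T\rceil$ rounds. In each later round it sets $\epsilon=\beta r^t$ with $\beta=\log(6nmT)$, sets $U=\hat\mu^t+\epsilon$, and forms the following objects.

- $B$ is the set of normalized matrices $\mu$ with $|\mu-\hat\mu^t|\le\epsilon$.
- $G$ is the set of matrices in $B$ whose entries are multiples of $1/q$, where $q=\lceil\sqrt T\rceil$.
- $M=\max_{\nu\in G}\langle Y^\nu,\epsilon\rangle$, or $0$ if $G$ is empty.
- $F$ is the set of allocations that are proportional for every $\mu\in B$.

The first round of optimization finds $\hat X$ maximizing $\langle X,U\rangle$ over $F$. The second finds, for each $(i,k)$, an allocation $Z^{ik}$ maximizing $X_{ik}$ over

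$$
K=\Bigl\{X\in F:\ \langle X,U\rangle\ge\langle\hat X,U\rangle-\tfrac{4bn}{a}M-2\langle\hat X,\epsilon\rangle\Bigr\}.
$$

The algorithm then uses $X^t=\frac1{nm}\sum_{i,k}Z^{ik}$.

We have rounded $\sqrt T$ to an integer and made explicit that the matrices in $B$ are normalized. The printed pseudocode omits this restriction, but the original proof relies on it when it asserts that UAR is proportional for all of $B$ (their Appendix B.2). Without it, $F$ can be empty, for example when all players have the same means.

**Theorem 5.2.** *Suppose that (2) holds. With probability at least $1-1/T$, the two-round algorithm is proportional for $\mu^*$ in every round and has regret at most*

$$
\frac ba\Bigl(T_0+nm\sqrt T+22\,n^3m\,\beta W\Bigr)=\tilde O\bigl(n^{3.5}m^{2.5}\sqrt T\bigr).
$$

*In particular, its regret is $\tilde O(n^5m^3\sqrt T)$.*

*Proof.* The first $T_0$ rounds are proportional, and each has regret at most $b/a$. Assume the event of Lemma 5.1, and fix $t\ge T_0$. By (2), $|\hat\mu^t-\mu^*|\le\epsilon/2$, so $\mu^*\in B$. Since $K$ is convex, $X^t\in K\subseteq F$, and so $X^t$ is proportional for $\mu^*$.

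Put $\rho=nm\langle X^t,\epsilon\rangle$ and $D=2bnM/a$. Every $X\in K$ satisfies $X_{ik}\le Z^{ik}_{ik}\le nmX^t_{ik}$. Hence

$$
\langle X,\epsilon\rangle\le\rho\quad\text{for all }X\in K.\tag{4}
$$

**Step 1: some grid point has nearly optimal welfare.** Round the partial sums of each row of $\mu^*$ down to multiples of $1/q$, and take successive differences. This gives a normalized matrix $\nu^*$ whose entries are within $1/q$ of those of $\mu^*$. Since $\epsilon_{ik}/2\ge1/\sqrt T\ge1/q$, we have $\nu^*\in G$.

Apply Lemma 4.1 to $Y^{\mu^*}$, with $\mu^*$ in place of $U$ and the constant matrix $1/(2q)$ in place of $\epsilon$. Then $\kappa\le nm/q$, and parts 1 and 2 with $\mu=\nu^*$ give

$$
\langle Y^{\nu^*},\nu^*\rangle\ge\frac{\mathrm{OPT}}{1+nm/q}\ge\mathrm{OPT}-\frac ba\cdot\frac{nm}{\sqrt T}.\tag{5}
$$

**Step 2: the repaired grid optima lie in $K$.** Let $\nu\in G$. Since $\nu\le U$, the allocation $Y^\nu$ is proportional for $U$. Let $X^\nu=\mathrm{Repair}(Y^\nu,U,\epsilon)$. By part 1 of Lemma 4.1, $X^\nu\in F$, and so $\langle X^\nu,\mu^*\rangle\le\mathrm{OPT}\le b/a$. Part 2 with $\mu=\mu^*$ and $\kappa\le2nM$ now gives

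$$
\langle X^\nu,U\rangle\ge\langle X^\nu,\mu^*\rangle\ge\langle Y^\nu,U\rangle-\kappa\frac ba\ge\langle Y^\nu,\nu\rangle-D.\tag{6}
$$

Since $\hat X$ is proportional for $\nu$, we also have $\langle Y^\nu,\nu\rangle\ge\langle\hat X,\nu\rangle\ge\langle\hat X,U\rangle-2\langle\hat X,\epsilon\rangle$. Together with (6), this shows that $X^\nu\in K$.

Now take $\nu$ attaining $M$, so that $\kappa\ge2M$. Part 3 and (4) give $M/(1+2M)\le n\rho$, and therefore

$$
\min(M,1)\le3n\rho.\tag{7}
$$

**Step 3: the regret in round $t$.** Use $\mu^*\ge U-2\epsilon$, the fact that $X^t,\hat X\in K$, and (4). Then use the optimality of $\hat X$ over $F$. This gives

$$
\langle X^t,\mu^*\rangle\ge\langle X^t,U\rangle-2\rho\ge\langle\hat X,U\rangle-2D-4\rho\ge\langle X^{\nu^*},U\rangle-2D-4\rho.
$$

By (5) and (6), the regret in round $t$ is at most $\frac ba\bigl(6nM+nm/\sqrt T\bigr)+4\rho$. It is also at most $b/a$, so we may replace $M$ by $\min(M,1)$. By (7), it is then at most

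$$
\frac ba\Bigl(22n^2\rho+\frac{nm}{\sqrt T}\Bigr)=\frac ba\Bigl(22n^3m\,\beta\langle X^t,r^t\rangle+\frac{nm}{\sqrt T}\Bigr).
$$

Summing over $t$ and applying Lemma 5.1 completes the proof. ∎

## 6 Discussion

### 6.1 Other Fairness Constraints

Player $i$'s proportionality constraint involves only her own bundle. Its uncertainty is $Y_i\cdot\epsilon_i$, which shrinks as she receives that bundle. An envy constraint also involves her value for another player's bundle, which she may never sample. Our argument therefore does not extend to envy-freeness, for which Schiffer and Zhang prove an $\tilde\Omega(T^{2/3})$ lower bound. We also do not treat the abstract families of constraints in their appendix.

### 6.2 Limitations and Future Directions

We do not know the optimal dependence on $n$ and $m$. In particular, it is open whether the factor $n\cdot\mathrm{OPT}$ in Theorem 3.1, which is the cost of the repair, can be reduced. Repair takes $O(nm)$ arithmetic operations, but Algorithm 1 still solves a linear program in each round. Whether that step can be replaced by a linear-time update is also open.
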